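\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}

\title[Generalized Theta Graphs]{A Short Proof of the Tur\'an Bound for Generalized Theta Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Theta$ be a bipartite graph formed by internally disjoint paths between two vertices, and let $2k$ be its girth. Liu and Yang proved that $\ex(n,\Theta)=O(n^{1+1/k})$. We give a short, self-contained proof, which consists of a greedy embedding, a deletion process and a count of paths. It yields $\ex(n,\Theta)\le 2(k^3t)^{1-1/k}n^{1+1/k}$ for every $n$, where $t$ is the number of vertices of $\Theta$.
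\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. The Erd\H{o}s--Stone--Simonovits theorem determines it asymptotically unless $H$ is bipartite. For bipartite $H$ even the order of magnitude is usually unknown; see the survey~\cite{FurediSimonovits}.

Bondy and Simonovits~\cite{BondySimonovits} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. Faudree and Simonovits~\cite{FaudreeSimonovits} extended this bound to the theta graph $\theta_{k,\ell}$, in which two vertices are joined by $\ell$ internally disjoint paths of length $k$. Conlon~\cite{Conlon} showed that the exponent is correct once $\ell$ is large in terms of $k$. Other proofs of the upper bound for $\theta_{k,\ell}$ are due to Bukh and Tait~\cite{BukhTait} and to Janzer~\cite{Janzer}, and Frederickson and Yepremyan~\cite{FredericksonYepremyan} note that their recent proof for even cycles also adapts to $\theta_{k,\ell}$. Liu and Yang~\cite{LiuYang} allowed the paths to have different lengths.

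\begin{definition}
Let $\ell\ge2$, and let $k_1\le k_2\le\cdots\le k_\ell$ be positive integers of equal parity with $k_2\ge2$. The \textbf{generalized theta graph} $\Theta_{k_1,\dots,k_\ell}$ is the union of $\ell$ internally disjoint paths, of lengths $k_1,\dots,k_\ell$, that have the same two ends.
\end{definition}

\begin{Remark}
The girth of this graph is $2k$, where $k=(k_1+k_2)/2$ is an integer and $k\ge2$. This number is called $k^\ast$ in~\cite{LiuYang}.
\end{Remark}

The main theorem of~\cite{LiuYang} states that $\ex(n,\Theta_{k_1,\dots,k_\ell})=O(n^{1+1/k})$. We prove it in the following explicit form.

\begin{theorem}\label{main}
Let $k=(k_1+k_2)/2$, and let $t$ be the number of vertices of $\Theta_{k_1,\dots,k_\ell}$. Then, for every $n$,
\begin{equation}
\ex(n,\Theta_{k_1,\dots,k_\ell})\le 2\,(k^3t)^{1-1/k}\,n^{1+1/k}.
\end{equation}
\end{theorem}

The theorems of Bondy--Simonovits and Faudree--Simonovits are special cases, and neither is used in the proof. Since $\theta_{k,\ell}$ has at most $k\ell$ vertices, we also recover the bound $\ex(n,\theta_{k,\ell})=O_k(\ell^{1-1/k}n^{1+1/k})$ of Bukh and Tait~\cite{BukhTait}. Their lower bound shows that the power of $t$ in Theorem~\ref{main} cannot be reduced when $k$ is odd. We make no attempt to optimize the dependence on $k$.

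We know of two earlier proofs for paths of unequal length. The one in~\cite{LiuYang} passes to an almost regular subgraph, grows regular trees by nested inductions, and quotes~\cite{FaudreeSimonovits} for the case $k_1=k_2$. In 2026, Liu and Yang~\cite{LiuYang2} extended the bound to all connected bipartite graphs with feedback vertex number one. That proof develops the method of~\cite{BukhTait}. It also starts from an almost regular subgraph, and it rests on an estimate for the number of paths that lead to bad vertices.

The papers~\cite{BukhTait,LiuYang2} are the closest to this one, and we borrow from them. Both prune a layered family of paths by two rules, embed the forbidden graph by moving back and forth between the last two layers, and bound numbers of paths by splitting them at an interior vertex. Our route for the longer paths of $\Theta_{k_1,\dots,k_\ell}$ is that of~\cite{LiuYang}. Related ideas are the good paths of Conlon, Janzer and Lee~\cite{ConlonJanzerLee} and the small blocking sets in F\"uredi's delta-system method~\cite{Furedi}.

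The simplification comes from using the pruning differently. In~\cite{BukhTait,LiuYang2} it is applied to a selected family of paths, and a count shows that some of them survive. We apply it to the whole graph, where no path can survive, and we record the reason for each deletion. This record forbids a bounded number of continuations of each short path, much as in the separate argument for $\theta_{3,\ell}$ in~\cite[Section~2]{BukhTait}. The paths that respect the record can be counted greedily, and only boundedly many of them have the same ends. Thus we need no bound on the maximum degree, no breadth-first search and no estimate of bad sets.

Section~\ref{notation} contains the embedding lemma, and Section~\ref{proof} completes the proof of Theorem~\ref{main}. Section~\ref{extension}, which is not needed for that theorem, shows that the argument also gives the extension from~\cite{LiuYang2}.

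\section{Basic Notation and a Useful Lemma}\label{notation}

Graphs are finite and simple. We write $\Theta=\Theta_{k_1,\dots,k_\ell}$ and take $k$ and $t$ as in Theorem~\ref{main}. A path $x_0x_1\cdots x_j$ has distinct vertices and is read from $x_0$ to $x_j$. Its length is $j$, and its \textbf{interior} vertices are $x_1,\dots,x_{j-1}$.

\begin{definition}
Fix a vertex $r$ of a graph $G$ and sets $V_1,\dots,V_j\subseteq V(G)$, which may overlap. A path $rx_1\cdots x_j$ is \textbf{layered} if $x_i\in V_i$ for all $1\le i\le j$. A set $S$ \textbf{blocks} a vertex $x\in V_j$ if every layered path ending at $x$ has an interior vertex in $S$.
\end{definition}

In particular, if no layered path ends at $x$, then the empty set blocks $x$.

\begin{lemma}\label{embedding}
Let $2\le j\le k$, let $r\in V(G)$, and let $V_1,\dots,V_j\subseteq V(G)$ with $V_j\ne\emptyset$. Suppose that
\begin{enumerate}[(a)]
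\item for $1\le i<j$, every vertex of $V_i$ has more than $t$ neighbours in $V_{i+1}$;
\item no vertex of $V_j$ is blocked by a set of at most $t$ vertices.
\end{enumerate}
Then $G$ contains $\Theta$.
\end{lemma}

\begin{proof}
A vertex of $V_j$ is blocked by the set of its neighbours in $V_{j-1}$. So (b) implies that
\begin{enumerate}
\item[(c)] \textit{every vertex of $V_j$ has more than $t$ neighbours in $V_{j-1}$.}
\end{enumerate}
By (b) there is also a layered path $rx_1\cdots x_j$. The common ends of the paths of $\Theta$ will be $r$ and $x_h$, where $h$ is chosen as follows. If $k_1\le j$, put $h=k_1$ and take $rx_1\cdots x_h$ as the first path of $\Theta$. If $k_1>j$, let $h\in\{j-1,j\}$ have the parity of $k_1$, and take no path yet. The length $L$ of each path that remains to be found satisfies
\begin{equation}\label{length}
L\ge 2j-h\qquad\text{and}\qquad L\equiv h\pmod 2.
\end{equation}
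Indeed, $L\ge k_2=2k-h$ in the first case, and $L\ge j+1$ in the second.

We add the remaining paths one at a time. Call a vertex \emph{used} if it has already been placed in our copy of $\Theta$; this includes $r$ and $x_h$. At most $t$ vertices are ever used. To build a path of length $L$, start at $x_h$ and take $L-j$ steps, each to an unused neighbour. The first $j-h$ steps go through $V_{h+1},\dots,V_j$, which (a) allows. The other $L-2j+h$ steps go alternately to $V_{j-1}$ and to $V_j$, which (c) and (a) allow. By~\eqref{length} this last number is even and nonnegative, so we stop at a vertex $x\in V_j$. By (b), some layered path ending at $x$ has no used interior vertex. Following it back to $r$ completes a path of length $L$ whose interior avoids all the earlier paths.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Put $D=k^3t$. It suffices to bound the minimum degree.

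\begin{prop}\label{mindegree}
If $G$ is a $\Theta$-free graph with $n$ vertices and minimum degree $\delta$, then $\delta\le 2D^{1-1/k}n^{1/k}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} using Proposition~\ref{mindegree}]
Take a $\Theta$-free graph on $n$ vertices and repeatedly remove a vertex of minimum degree. Each of the $n$ removals destroys at most $2D^{1-1/k}n^{1/k}$ edges.
\end{proof}

For the rest of this section, $G$ is as in Proposition~\ref{mindegree}.

\subsection{The Deletion Process}

\begin{lemma}\label{record}
There are sets $B(r,x)\subseteq V(G)$, one for each ordered pair of vertices, such that $r\in B(r,x)$, $|B(r,x)|\le k^2t$, and the following holds. For every path $rx_1\cdots x_j$ with $2\le j\le k$ there is an index $1\le i<j$ such that
\begin{equation}\label{alternative}
x_{i+1}\in B(r,x_i)\qquad\text{or}\qquad x_i\in B(r,x_j).
\end{equation}
\end{lemma}

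\begin{proof}
Fix $r$, and start with $B(r,x)=\{r\}$ for all $x$. For each $j=2,\dots,k$ in turn, set $V_1=\cdots=V_j=V(G)$ and apply the following rules, in any order, until neither applies.
\begin{enumerate}
\item If $1\le i<j$ and $x\in V_i$ has at most $t$ neighbours in $V_{i+1}$, add these neighbours to $B(r,x)$ and delete $x$ from $V_i$.
\item If $x\in V_j$ is blocked by a set $S$ with $|S|\le t$, add the vertices of $S$ to $B(r,x)$ and delete $x$ from $V_j$.
\end{enumerate}
Both rules refer to the current sets $V_1,\dots,V_j$. For a given $j$, each vertex is deleted at most $j$ times. Hence $|B(r,x)|\le 1+(2+\cdots+k)t\le k^2t$.

When the process for $j$ stops, conditions (a) and (b) of Lemma~\ref{embedding} hold. Since $G$ is $\Theta$-free, $V_j$ is then empty. So every path $rx_1\cdots x_j$ is layered at the start and is not layered at the end. Consider the deletion at which it ceases to be layered. If this deletes $x_i$ from $V_i$ with $i<j$, then rule (1) has put $x_{i+1}$ into $B(r,x_i)$. If it deletes $x_j$ from $V_j$, then rule (2) has put an interior vertex of the path into $B(r,x_j)$.
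\end{proof}

\subsection{Counting Paths}

Fix sets $B(r,x)$ as in Lemma~\ref{record}.

\begin{definition}
A path $x_0x_1\cdots x_j$ is \textbf{good} if $x_{q+1}\notin B(x_p,x_q)$ whenever $0\le p<q<j$.
\end{definition}

Every subpath of a good path, read in the same direction, is good.

\begin{lemma}\label{few}
For $1\le j\le k$ and any vertices $u,v$, there are at most $D^{j-1}$ good paths of length $j$ from $u$ to $v$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Let $j\ge2$. A good path $ux_1\cdots x_{j-1}v$ cannot satisfy the first alternative in~\eqref{alternative}, so $x_i\in B(u,v)$ for some $1\le i<j$. There are at most $k\cdot k^2t=D$ choices for the pair $(i,x_i)$. Given this pair, the path consists of a good path of length $i$ from $u$ to $x_i$ and a good path of length $j-i$ from $x_i$ to $v$. The total is therefore at most $D\cdot D^{i-1}\cdot D^{j-i-1}=D^{j-1}$.
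\end{proof}

\begin{proof}[Proof of Proposition~\ref{mindegree}]
If $\delta\le D$, then $\delta=\delta^{1-1/k}\delta^{1/k}\le D^{1-1/k}n^{1/k}$. So assume that $\delta>D$, and hence $n>D$.

Let $x_0\cdots x_q$ be a good path with $0\le q<k$. The set $\bigcup_{p<q}B(x_p,x_q)$ contains $x_0,\dots,x_{q-1}$ and has at most $D$ elements. Every neighbour of $x_q$ outside this set extends the path to a good path. Thus at least $(\delta-D)^k$ good paths of length $k$ start at any given vertex. They have at most $n$ possible last vertices, so Lemma~\ref{few} gives
\begin{equation}
(\delta-D)^k\le nD^{k-1}.
\end{equation}
Therefore $\delta\le D+D^{1-1/k}n^{1/k}\le 2D^{1-1/k}n^{1/k}$.
\end{proof}

\section{Graphs with Feedback Vertex Number One}\label{extension}

The shape of $\Theta$ entered the proof only through Lemma~\ref{embedding}. A more general embedding therefore gives the following explicit form of~\cite[Theorem~1.1]{LiuYang2}.

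\begin{theorem}
Let $k\ge2$, and let $H$ be a bipartite graph on $t$ vertices with no cycle shorter than $2k$. If $H-w$ is a forest for some vertex $w$, then $\ex(n,H)\le 2(k^3t)^{1-1/k}n^{1+1/k}$.
\end{theorem}

\begin{proof}
We show that the hypotheses of Lemma~\ref{embedding} force a copy of $H$. Section~\ref{proof} then applies with $H$ in place of $\Theta$. Joining $w$ to one vertex of each other component creates no cycle, so we may assume that $H$ is connected.

Define the \emph{height} $h(z)$ of $z\in V(H)$ to be its distance from $w$ if this is at most $j$. Otherwise let $h(z)$ be whichever of $j-1$ and $j$ has the parity of that distance. The heights of adjacent vertices differ by exactly one. Suppose that $h(z)<j$ and that $z$ has a lower neighbour. This neighbour has height at most $j-2$, so its distance from $w$ is $h(z)-1$, and that of $z$ is $h(z)$. Two such neighbours would give a cycle shorter than $2k$. So the lower neighbour is unique, and we call it the \emph{parent} of $z$. Vertices of height $j$ are given no parent.

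Send $w$ to $r$. We embed the components $T$ of $H-w$ one at a time, sending each vertex $z$ into $V_{h(z)}$. Throughout, the embedded part of $T$ is connected, and the parent of an embedded vertex, if there is one, is embedded. Begin with a neighbour of $w$ in $T$. By (b) there is a layered path $rx_1\cdots x_j$ with unused interior, and we send this neighbour to $x_1$.

Now let $yz$ be an edge of $T$ with $y$ embedded and $z$ not. If $h(z)>h(y)$, then by (a) we can send $z$ to an unused neighbour of the image of $y$ in $V_{h(z)}$. Otherwise $h(y)=j$, because $z$ is not the parent of $y$. By (b), choose a layered path $rx_1\cdots x_j$ with unused interior that ends at the image of $y$. Send $z$ to $x_{j-1}$. If $z$ has a parent, then its successive ancestors form a shortest path to $w$, and we send those other than $w$ to $x_{j-2},\dots,x_1$.

Since $T$ is a tree and its embedded part was connected, none of these vertices had been embedded before, and $yz$ is the only edge joining them to that part. A newly embedded neighbour of $w$ is always sent to the vertex $x_1$ of a layered path, which is adjacent to $r$. So each step extends the embedding and keeps the two properties above, and we eventually embed all of $H$.
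\end{proof}

\end{document}
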